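\documentclass[12pt,english]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Linear Capacity with Bounded Delay and the Optimal Throughput-Delay Trade-off in Georouting Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ mobile nodes that follow i.i.d.\ random walks at speed $v$ and send data to fixed destinations. Jacquet, Malik, Mans and Silva obtained a network capacity of order $\frac{n}{\log n\log\log n}$ with a delay of order $1/v$. We give a local three-hop scheme that reaches the optimal capacity, of order $n$, with the same order of delay, interference and queueing included. We then let the mean distance $\ell\le1$ between turns depend on $n$. Over all routing schemes, including those that replicate packets, the best capacity at delay $D$ is of order
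$n\big/\big(\frac1{\ell vD}+\log(2+\frac{L}{\ell vD})\big)$, where $L=\log(2/\max(\ell,n^{-1/2}))$. This holds whenever $vD$ and $\ell vD\sqrt{n/\log n}$ exceed a constant.
\end{abstract}

\section{Introduction}

A random wireless network of $n$ static nodes carries traffic of order $\sqrt{n/\log n}$, as shown by Gupta and Kumar~\cite{gk}. Grossglauser and Tse~\cite{gt} raised this to order $n$ by letting mobile relays carry the packets. The price is a delay of order $\sqrt n/v$, because a relay must wait until it happens to meet the destination. Jacquet, Malik, Mans and Silva~\cite{jmms} showed that most of this gain survives with a delay of order $1/v$ when the destinations are fixed and the nodes know their headings. Their Constrained Relative Bearing (CRB) scheme has a capacity of order $n/(\log n\log\log n)$.

In this article, we first remove both logarithmic factors. A moving node meets about $\sqrt n$ others while it crosses the network. With constant probability, one of them is heading so precisely toward a given destination that it will pass within radio range of it. Our {\em Aimed Relay} (AR) scheme waits for such a node. It uses three transmissions per packet, only mobile relays, and no end-to-end feedback. Its capacity is of order $n$ and its mean delay is of order $1/v$ (Theorem~\ref{th:ar}).

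This requires the mean free distance $\ell$ between turns to be bounded below, as in the main result of~\cite{jmms}. We then determine what is possible when $\ell$ is small. With
\begin{equation}\label{eq:psi}
A=\ell vD,\qquad L=\log\frac{2}{\max(\ell,n^{-1/2})},\qquad
\Psi=\frac1A+\log\Big(2+\frac LA\Big),
\end{equation}
the best capacity of a routing scheme at delay $D$ is of order $n/\Psi$ (Theorems~\ref{th:upper} and~\ref{th:lower}). This holds for $\ell\le1$, $D\ge K/v$ and $A\ge K\sqrt{\log n/n}$, where $K$ is a constant. The scheme that attains this bound is centralized and uses the fixed nodes as relays. Table~\ref{tab} compares these results with earlier ones.

\begin{table}[t]
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
 & {\em Network Capacity} & {\em Delivery Delay}\\ \hline
Gupta \& Kumar~\cite{gk} & $\sqrt{n/\log n}$ & negligible\\ \hline
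Grossglauser \& Tse~\cite{gt} & $n$ & $\sqrt n/v$\\ \hline
Jacquet et al.~\cite{jmms} & $n/(\log n\log\log n)$ & $1/v$\\ \hline
This work, $\ell$ bounded below & $n$ (optimal) & $1/v$\\ \hline
This work, $\ell\le 1$ & $n/\Psi$ (optimal) & $D$\\ \hline
\end{tabular}
\end{center}
\caption{\footnotesize Orders of magnitude of capacity and delay.}\label{tab}
\end{table}

Consider for example $\sqrt{\log n/n}\le\ell\le1$. At delay $K/v$ the best capacity is of order $n\ell$. For the urban model of~\cite{jmms}, where $\ell$ is of order $1/\log n$, the factor $\log\log n$ can therefore be removed, and the factor $\log n$ cannot. As more delay is allowed, the capacity first grows linearly in $D$. It is of order $n/\log(2+L)$ at the diffusion time $D=1/(\ell v)$, and it reaches order $n$ only when $D$ is of order $L/(\ell v)$.

Section~\ref{sec:rw} reviews earlier work and Section~\ref{sec:model} fixes the model. The AR scheme is specified in Section~\ref{sec:ar} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:ext} proves the general trade-off, and Section~\ref{sec:concl} lists what remains open.

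\section{Related Works}\label{sec:rw}

The closest work is~\cite{jmms}, whose network and mobility model we use. In CRB, a packet changes relay whenever its carrier's heading deviates from the direction of the destination by more than a fixed angle. Each change divides the remaining distance by roughly a constant, which accounts for the factor $\log n$. The factor $\log\log n$ ensures that a relay is available at every change. Queueing is left out of that analysis. Earlier, Bansal and Liu~\cite{bl} used the headings of mobile relays to obtain bounded delay between static nodes, with a throughput within a polylogarithmic factor of the optimum. We know of no result that improves on~\cite{jmms} in its model.

The first hop of AR spreads the packets of a source over many relays, as in~\cite{gt}. Erasure codes were used to improve the trade-off by Ying, Yang and Srikant~\cite{yys} and by Kong, Yeh and Soljanin~\cite{kys}. Ying and Srikant~\cite{ys} combined coding with a three-step relay scheme for nodes confined to horizontal and vertical lines. These works treat other mobility models, in which linear capacity requires a delay that grows with $n$.

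For diffusive motion, the trade-off was studied by El Gamal et al.~\cite{eg}, Lin et al.~\cite{lin}, Sharma et al.~\cite{sms} and Lee et al.~\cite{lee}. The last three find a {\em critical delay}, below which mobility brings no gain. For flights of length $\ell$ it is of order $1/(\ell v)$. They consider mobile destinations and restricted classes of schemes; in~\cite{lee}, for instance, only the source may replicate a packet. In our setting, where relays may replicate too, capacity grows linearly with the delay well below $1/(\ell v)$.

Section~\ref{sec:ext} borrows several ideas. Repeatedly copying a packet and keeping the lucky copy is the splitting, or ``go with the winners'', principle~\cite{av}. We extract a fresh Poisson process from moving nodes as in Peres et al.~\cite{psss}, and use random intermediate nodes as in Valiant and Brebner~\cite{vb}. Our pipeline estimate is the last-passage argument for queues in series~\cite{gw}. The fictitious nodes in Lemma~\ref{lem:fresh} play the role of the decoy relays of~\cite{jmms}.

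\section{Network and Mobility Settings}\label{sec:model}

The unit square contains $n$ fixed nodes $z_1,\dots,z_n$, placed independently and uniformly, and $n$ mobile nodes. Mobile node $i$ sends data to $z_i$. The mobile nodes are independent. Each starts with a uniform position and heading, moves at speed $v$, and reflects on the border. It draws a new uniform heading at the times of a Poisson process of rate $v/\ell$. Position and heading are then uniform and independent at all times.

In the proofs, $v$ and the nominal bandwidth are equal to $1$, and $n$ is large. The letters $c,C$ denote positive constants, independent of $n$, $\ell$ and $D$, whose values may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$.

\paragraph{Transmissions.} We use the fluid model of~\cite{eg}: data can be divided, and the channel time-shared, as finely as desired. A {\em bit} is a point of this fluid. As in~\cite{jmms}, control messages are not charged. Interference follows either the protocol model of~\cite{gk}, or the SINR model with equal powers, no noise, attenuation exponent above $2$ and threshold above $1$. We need only two standard consequences.
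\begin{compactitem}
\item[(I1)] A node receives at most one transmission at a time. The squared ranges of simultaneous transmissions sum to at most $C$, the range being the distance to the farthest receiver.
\item[(I2)] There is $c_0>0$ with the following property. For a grid of any side $\rho$, links of length at most $3\rho$ can run at prescribed rates, provided the rates of the transmitters in each grid square sum to at most $c_0$.
\end{compactitem}
Property (I1) follows from the disjoint discs argument of~\cite{gk}. Property (I2) follows by coloring the grid periodically and activating one color at a time.

\paragraph{Unfolding.} Reflections fold the plane, and the torus $\mathbb T=(\mathbb R/2\mathbb Z)^2$, onto the square. We lift every node to one of its four preimages in $\mathbb T$, chosen uniformly. Mobile nodes then perform stationary random walks on $\mathbb T$ without reflections. Folding does not increase distances and is four-to-one. So (I2) holds on $\mathbb T$, with a smaller $c_0$, for grids whose side is a power of two. We call their squares {\em dyadic}. Both of our schemes are described on $\mathbb T$.

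\paragraph{Cells and rates.} Fix $\delta\in(0,1)$ and put $\beta=\log(8/\delta)$. Constants may depend on $\delta$. Let $r$ be the power of two with $\beta\le nr^2/4<4\beta$. The dyadic squares of side $r$ are the {\em cells}. Put $r_0=K_0\sqrt{\log n/n}$, where $K_0$ is a large constant.

A placement of the fixed nodes is {\em regular} if, in every dyadic square of side at least $r_0$, at most a fraction $\delta/4$ of the cells contain no fixed node. A cell is empty with probability at most $\delta/8$, and these events are negatively associated. By Chernoff's bound, the placement is regular with probability tending to one.

Some cells contain an unbounded number of destinations. We therefore number the destinations within each cell, call $k_i\ge1$ the number given to $z_i$, and give source $i$ a rate proportional to $k_i^{-2}$. These weights sum to less than $2$ in each cell. For a regular placement, $\sum_ik_i^{-2}\asymp n$.

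\section{Model of AR Scheme}\label{sec:ar}

\subsection{Parameters}

Split the mobile nodes into three classes of nearly equal size. The {\em type} of source $i$ consists of its class, its number $k_i$, and the coordinates modulo $4$ of the cell of $z_i$. Each type with number $k$ gets its own subchannel, with time share $1/(96k^2)$. These shares sum to less than one.

We describe one subchannel. Let $\cS$ be its set of sources, whose destinations are more than $2r$ apart. Let $\cU$ and $\cW$ be the two other classes.

Time is divided into {\em rounds} of length $10$, and rounds into slots of length $r$. We identify a slot with its starting time in the round. The three hops use the windows
\[
I_1=[0,1),\qquad I_2=[2,3),\qquad I_3=[4,10).
\]
The window $I_1$ has $M=1/r$ slots. Packets have size $cr/k^2$. A source groups its data into {\em blocks} of $\lceil\kappa M\rceil$ packets, where $\kappa>0$ is a small constant. It encodes each block into $M$ packets, any $\lceil\kappa M\rceil$ of which determine the block (a Reed--Solomon code).

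\subsection{Model Specification}

A node is {\em active} from the start of a round until its first turn in that round. Its {\em line} is the trajectory it would follow during the round if it never turned. Two nodes {\em meet} in a slot if their lines are within distance $r$ at that time and their headings have a nonpositive scalar product. A node {\em aims} at $z$ if its line is within distance $r$ of $z$ in some slot of $I_3$.

Only active mobile nodes take part in the following rules.
\begin{compactenum}
\item In the $j$th slot of $I_1$, a source that meets $u\in\cU$ gives it the $j$th packet of its oldest waiting block, unless $u$ already has a packet from this source.
\item In a slot of $I_2$, a node $u\in\cU$ that meets $w\in\cW$ gives it one packet at whose destination $w$ aims, if it has any, and forgets that packet.
\item In a slot of $I_3$, a node $w\in\cW$ within distance $r$ of a destination for which it holds a packet delivers one such packet.
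\end{compactenum}
A transmission is canceled if, apart from its two ends, an active node of the classes involved is within $3r$ of the sender. The classes involved are $\cS$ and $\cU$ in the first hop, $\cU$ and $\cW$ in the second, and $\cW$ in the third. Relays discard all packets at the end of the round. A source that turned during $I_1$ sends the same block again in the next round; otherwise it discards the block.

During a slot, links have length at most $3r$ and senders stay more than $r$ apart. Each cell thus holds at most four senders, and by (I2) every transmission completes within its slot.

\section{Performance analysis}\label{sec:analysis}

We prove the following theorem, in which the constants may depend on $\ell_0$.

\begin{theorem}\label{th:ar}
Fix $\ell_0>0$ and let $\ell_0\le\ell\le\infty$. For every placement of the fixed nodes, the AR scheme supports rate $c/k_i^2$ at every source $i$. Each block is decoded with probability $1-O(\log n/\sqrt n)$. Its delay, including the time spent at the source, has mean $O(1/v)$ and an exponential tail, uniformly in $n$. For a regular placement, the network capacity is $\Theta(n)$.
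\end{theorem}

No scheme has capacity above $n$, since each destination receives at rate at most $1$.

\subsection{Methodology}

Fix a round and a source $i$ that has a block to send and does not turn during $I_1$. Condition on its line. The lines of the other nodes are independent, with a common law $\mu$ of uniform position and heading. They are also independent of the turning times.

A pair $(u,w)\in\cU\times\cW$ is a {\em route} if $u$ meets $i$ during $I_1$, $w$ meets $u$ during $I_2$, and $w$ aims at $z_i$. Let $t_1,t_2,t_3$ be the first slots that witness these three properties. Let $\cR$ be the set of pairs of lines that form a route. We show that there are about $M$ routes, and that a constant fraction of them deliver distinct packets. Recall that $n\asymp r^{-2}$.

\subsection{Number of Routes}

\begin{lemma}\label{lem:line}
A line with law $\mu$ has the following properties.
\begin{compactenum}[(i)]
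\item It is within $3r$ of two given points at two given slots $t,t'$ with probability at most $Cr^3/(r+|t-t'|)$.
\item Given its position at a slot of $I_2$, it aims at a given point with probability at most $Cr$. For any unit vector $e'$, with probability at least $cr$ it does so with a heading $e$ such that $e\cdot e'\le0$.
\item Given its position at a slot of $I_1$, it meets a given line during $I_2$ with probability at most $Cr$.
\end{compactenum}
\end{lemma}
\begin{proof}
Given the position at one time, the heading $e$ is uniform. We work in the plane, where a point of $\mathbb T$ has only boundedly many images within reach during a round.

A circle of radius $\theta$ meets a disc of radius $3r$ in an angle at most $Cr/(r+\theta)$. This gives (i). The upper bound in (ii) holds because the image aimed at is at distance at least $1-r$. For the lower bound, let $y$ be the given position. Some image of the target lies within $\sqrt2$ of $y-5e'$, and every heading within angle $r/14$ of its direction is suitable.

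For (iii), let $e'$ be the heading of the given line. A meeting requires $|d+\theta(e-e')|\le r$ for some $\theta\in[1,3]$ and one of boundedly many vectors $d$. Since $|e-e'|\ge\sqrt2$, this confines the argument of $e-e'$ to an arc of length $O(r)$. By the inscribed angle theorem, this argument turns at half the speed of $e$. So $e$ is confined to an arc of length $O(r)$.
\end{proof}

\begin{lemma}\label{lem:routes}
We have $\mu\otimes\mu(\cR)\asymp r^3$. If one line is fixed, the lines that complete it to a route have measure at most $Cr^2$. Let $\Pi$ be $\mu\otimes\mu$ conditioned on $\cR$. Under $\Pi$, each of $t_1,t_2,t_3$ takes any given value with probability at most $Cr$, and the heading of $w$ lies in any given arc of length $\varphi$ with probability at most $C\varphi$.
\end{lemma}
\begin{proof}
A random line meets a given line in a given slot with probability of order $r^2$. Summing over $M$ slots and using Lemma~\ref{lem:line}(ii) or (iii) gives the bound $M\cdot Cr^2\cdot Cr=Cr^2$ when one line is fixed. As $u$ meets $i$ with probability at most $Cr$, we get $\mu\otimes\mu(\cR)\le Cr^3$.

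For the lower bound, count the pairs of slots $(t,t')\in I_1\times I_2$ such that $u$ meets $i$ at $t$, $w$ meets $u$ at $t'$, and $w$ aims at $z_i$. By Lemma~\ref{lem:line}(ii), their expected number is at least $cM^2r^4r=cr^3$. Two lines with relative speed at least $\sqrt2$ meet in boundedly many slots of a round, so the count is bounded. Hence $\mu\otimes\mu(\cR)\ge cr^3$.

The routes with a given $t_1$, or a given $t_3$, have measure at most $Cr^2\cdot Cr^2$. Those with a given $t_2$ have measure at most $Cr\cdot Cr^2\cdot Cr$. Finally, given its heading, $w$ aims at $z_i$ with probability at most $Cr$. So the routes with heading in a given arc have measure at most $C\varphi r\cdot Cr^2$. Divide these bounds by $cr^3$.
\end{proof}

\subsection{Number of Delivered Packets With High Probability}

A node $x\notin\{i,u,w\}$ {\em obstructs} the route $(u,w)$ if one of the following holds:
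\begin{compactenum}[(a)]
\item its line is within $3r$ of the line of $i$ at $t_1$, of $u$ at $t_2$, or of $w$ at $t_3$;
\item $x\in\cS$, $x$ meets $u$ during $I_1$, and $w$ aims at $z_x$;
\item $x\in\cU$ and $(x,w)$ is a route;
\item $x\in\cW$ and $(u,x)$ is a route.
\end{compactenum}
Let $Z$ count the unobstructed routes whose two nodes do not turn during the round.

Each such route delivers a packet of $i$. By (a), none of its three transmissions is canceled, so $u$ receives a packet at $t_1$. By (d), $u$ still holds it at $t_2$. By (b), it is the packet that $u$ gives to $w$. By (c), it is the only packet of $w$ for $z_i$, and it is delivered at $t_3$. By (c) and (d), unobstructed routes have no node in common. A packet is sent in one slot only and is never duplicated, so $z_i$ receives at least $Z$ distinct packets.

\begin{lemma}\label{lem:Z}
We have $\E Z\ge cM$ and $\operatorname{Var}Z\le CM\log M$.
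\end{lemma}
\begin{proof}
Given the lines $\pi$ of a route, the other nodes obstruct it independently. Let $p_x(\pi)$ be the probability that $x$ does so. We claim that
\begin{equation}\label{eq:px}
\max_xp_x\le Cr,\qquad\sum_xp_x\le C.
\end{equation}
Cases (a), (c) and (d) each have probability at most $Cr^2$. In case (b), the destinations are $2r$-separated, so $w$ aims at no more than $C/r$ of them. Each of the corresponding sources meets $u$ with probability at most $Cr$. This proves \eqref{eq:px}.

The route is therefore unobstructed with probability $q(\pi)=\prod_x(1-p_x)\ge c$. Its nodes do not turn with probability $e^{-20/\ell}\ge c$. By Lemma~\ref{lem:routes}, $\E Z\asymp n^2r^3\asymp M$.

In $\E Z^2$, equal routes contribute $\E Z$, and distinct routes with a common node contribute nothing. Consider routes $\pi,\pi'$ on four distinct nodes. Let $p_x^\cap$ be the probability that a further node $x$ obstructs both, and let $\omega(\pi,\pi')=\sum_xp_x^\cap\le C$. By \eqref{eq:px}, both routes are unobstructed with probability at most
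\[
\prod_x\big(1-p_x(\pi)-p_x(\pi')+p_x^\cap\big)\le q(\pi)q(\pi')(1+Cr)(1+C\omega).
\]
The factor $1+Cr$ accounts for the nodes of each route that are missing from the product. Hence
\[
\operatorname{Var}Z\le CM+CM^2\,\E_{\Pi\otimes\Pi}\,\omega .
\]

Let $h_x(y)$ be the $\Pi$-probability that $x$ obstructs the route when its line is $y$. Then $\E_{\Pi\otimes\Pi}\,\omega\le\sum_x\int h_x^2\,d\mu$. There are six ways to obstruct, three of them in (a). By the Cauchy--Schwarz inequality, it suffices to bound this sum for each way separately.

For (a) at hop $j$, Lemma~\ref{lem:line}(i) shows that the expected number of nodes obstructing both routes is at most $Cr/(r+|t_j-t_j'|)$. By Lemma~\ref{lem:routes}, this has mean $O(r\log M)$.

For (b), let $\varphi$ be the angle between the headings of the two nodes of $\cW$. The points at which both aim lie in boundedly many intersections of two strips of width $2r$ and bounded length. These contain at most $C/(r+|\sin\varphi|)$ destinations. The expected number of common obstructions is at most $Cr$ times this, and its mean is again $O(r\log M)$.

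For (c) and (d), apply the bound for a fixed line in Lemma~\ref{lem:routes} twice. It gives $h_x(y)\le Cr^2r^2/r^3=Cr$ for every $y$. With \eqref{eq:px}, the sum is $O(r)$.

Altogether $\E_{\Pi\otimes\Pi}\,\omega=O(r\log M)$, which proves the lemma.
\end{proof}

\subsection{Delivery Delay and Capacity}

\begin{proof}[Proof of Theorem~\ref{th:ar}]
Let each source produce one block every $\lceil2e^{1/\ell_0}\rceil$ rounds. A block has size of order $Mr/k_i^2$, so the rate is $c/k_i^2$. A source finishes its oldest block in a round with probability $e^{-1/\ell}\ge e^{-1/\ell_0}$, independently from round to round. Its queue has load at most $1/2$. The waiting time is dominated by the maximum of a random walk with negative drift and geometric-tailed steps, so it has an exponential tail uniformly in $n$. Filling a block and transmitting it add a bounded time.

The round in which a block is finished depends only on the turns of its source. Lemma~\ref{lem:Z} therefore applies to that round. For $\kappa$ small, Chebyshev's inequality gives $\PP(Z<\lceil\kappa M\rceil)=O(\log M/M)=O(\log n/\sqrt n)$.
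\end{proof}

\section{Extension to general free space distances}\label{sec:ext}

We now allow $\ell$ to be small and optimize over schemes. In a {\em routing scheme}, bits are copied from node to node but are not mixed with one another. Any node, fixed or mobile, may relay, broadcast and keep copies. Decisions may depend on the whole past and present of the network, but not on future turns.

Fix the placement of the fixed nodes, and let source $i$ produce data at a constant rate $\lambda_i$. Define $\Lambda(D)$ as the supremum of $\sum_i\lambda_i$ over all rates and routing schemes for which every bit arrives within time $D$ of its production with probability at least $1-\delta$. Recall $A$, $L$ and $\Psi$ from \eqref{eq:psi}.

\begin{theorem}\label{th:upper}
The following bounds hold for every placement.
\begin{compactenum}[(a)]
\item For any $\ell$, if $D\le c/v$ then $\Lambda(D)\le C\sqrt n$.
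\item If $\ell\le1$ and $D\ge1/v$, then $\Lambda(D)\le C(n/\Psi+\sqrt n)$.
\end{compactenum}
\end{theorem}

\begin{theorem}\label{th:lower}
There is a constant $K$ such that, if the placement is regular, $\ell\le1$, $D\ge K/v$ and $A\ge K\sqrt{\log n/n}$, then $\Lambda(D)\ge cn/\Psi$. In this range, therefore,
\[
\Lambda(D)=\Theta(n/\Psi).
\]
\end{theorem}

The last assertion follows because $\Psi\le C\sqrt n$ in this range. By Markov's inequality, Theorem~\ref{th:upper} also bounds schemes with mean delay $\delta D$. Part (a) shows that routing cannot reach linear capacity with a delay of smaller order than $1/v$.

\subsection{Occupation Times}

Let $\ell\le1$ and $T\ge K_1\ell$, where $K_1$ is a large absolute constant. Let $s$ be the largest power of two not exceeding $\min(1,\sqrt{\ell T})$. Note that $s\ge\ell$. Define
\[
g(\rho)=1+\ell T+\log_2^+\frac{s}{\max(\rho,\ell)},\qquad
\chi(\rho)=\rho+\frac{\rho^2g(\rho)}{\ell}.
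\]

\begin{lemma}\label{lem:green}
Let $X$ be the walk on $\mathbb T$ started at $0$ with uniform heading. Let $G$ be the density of its expected occupation measure during $[0,T]$.
\begin{compactenum}[(i)]
\item For $T/2\le u\le T$, the law of $X_u$ dominates the density $c/s^2$ on $\{|x|\le4s\}$.
\item We have $G(x)\ge cg(|x|)/\ell$ for $|x|\le4s$, and $G(x)\le C(1/|x|+g(|x|)/\ell)$ for all $x$.
\item If $0\le\phi\le1$ and $\int\phi\le\rho^2\le4$, then $\E\int_0^T\phi(X_u)\,du\le C\chi(\rho)$. If $\phi$ vanishes outside a square of side $\rho$, this holds for every initial heading.
\end{compactenum}
\end{lemma}
\begin{proof}
We use the exact law of the planar walk, due to Stadje~\cite{st}. At time $u$, it has mass $e^{-u/\ell}$ spread uniformly on the circle $|x|=u$. The remaining mass has density
\[
f_u(x)=\frac{\exp\big((\sqrt{u^2-|x|^2}-u)/\ell\big)}{2\pi\ell\sqrt{u^2-|x|^2}},\qquad|x|<u.
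\]
It follows that, for $|x|<u$,
\begin{equation}\label{eq:gauss}
\frac{e^{-|x|^2/(\ell u)}}{2\pi\ell u}\le f_u(x)\le\frac{e^{-|x|^2/(2\ell u)}}{2\pi\ell\sqrt{u^2-|x|^2}}.
\end{equation}
Densities on $\mathbb T$ are obtained by summing over images.

If $\ell T$ is below a large constant, the nearest image gives (i). Otherwise $s=1$, and at least $c\ell T$ images lie within distance $\sqrt{\ell T}$. Each contributes at least $c/(\ell T)$.

By (i), $G(x)\ge cT/s^2\ge c(1+\ell T)/\ell$. With $y=\max(|x|,\ell)$, integrating \eqref{eq:gauss} over $2y^2/\ell\le u\le T$ gives $G(x)\ge(c/\ell)\log^+(\ell T/2y^2)$. Together these prove the lower bound in (ii).

For the upper bound, split the times at $u=2|x|$. The planar occupation density is at most
\[
\frac{e^{-|x|/\ell}}{2\pi|x|}+\frac C\ell e^{-|x|/(4\ell)}+\frac C\ell\int_0^T\mathbf 1_{\{u\ge2|x|\}}\,e^{-|x|^2/(2\ell u)}\frac{du}u .
\]
The integral is at most $C+\log^+(\ell T/y^2)+\ell/|x|$, which gives the stated bound for the nearest image. The other images lie at distance at least $1$. Over them, the first two terms sum to at most $C/\ell$, and the Gaussian factors sum to at most $C\ell u$. They contribute at most $C/\ell+CT$ in total.

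The upper bound in (ii) is radial and decreasing, and $g(y)\le g(\rho)+\log_2(\rho/y)$ for $y\le\rho$. Rearrangement then gives (iii). For a prescribed initial heading, the first flight spends expected time at most $C\rho$ in the square, and the heading is uniform after it.
\end{proof}

\subsection{Upper Bound on the Capacity}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Consider a scheme with total rate $\Lambda$. Choose a bit uniformly among those produced during $[0,D]$, and follow it for time $D$. We may assume that no node erases it or receives it twice. Let $N$ be its number of receivers, $R$ the sum of the ranges of its transmissions, and $N'$ the number of these ranges that exceed $n^{-1/4}$. Property (I1) on $[0,2D]$, with the Cauchy--Schwarz inequality for $R$, gives
\begin{equation}\label{eq:res}
\Lambda\,\E N\le Cn,\qquad\Lambda\,\E R\le C\sqrt n,\qquad\Lambda\,\E N'\le C\sqrt n.
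\end{equation}
Put $\eps=(1-\delta)/4$ and $d=\sqrt{\eps/\pi}$. With probability at least $3\eps$, the bit is delivered in time and was produced at distance at least $d$ from its destination $z$. If $D\le d/2$, this forces $R\ge d/2$, which proves (a).

For (b), we give each holder of the bit a positive weight that is a supermartingale under the holder's motion. Let $\Phi$ be the total weight. We charge each transmission a cost such that it multiplies $\Phi$ by at most $e^{\rm cost}$. Then $\Phi e^{-\text{accumulated cost}}$ is a nonnegative supermartingale. By the maximal inequality, with probability at least $2\eps$ the above event occurs and
\begin{equation}\label{eq:cost}
\text{accumulated cost}\ \ge\ \log(\eps\Phi/\Phi_0)\quad\text{at all times}.
\end{equation}
We use two choices of weights.

\emph{Crossing the network.} Lift the holders to the plane, placing each receiver in the same copy of the square as its sender. Let $x_0$ be the starting point and $\theta=d/(8A)$, so that $\theta\ell\le1/2$. When the bit has age $u$, a holder at $x$ with heading $e$ has weight
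\[
\sum_{\xi\in\{(\pm1,0),(0,\pm1)\}}e^{\theta\xi\cdot(x-x_0)-2\theta^2\ell u}\,(1+\theta\ell\,\xi\cdot e),
\]
where $e=0$ for a fixed node. The generator of the walk maps $e^{\theta\xi\cdot x}(1+\theta\ell\,\xi\cdot e)$ to $\theta^2\ell(\xi\cdot e)^2e^{\theta\xi\cdot x}$. This is at most $2\theta^2\ell$ times the function itself, so the weight is a supermartingale.

A transmission of range $\rho$ to $k$ receivers multiplies $\Phi$ by at most $1+3ke^{\theta\rho}\le e^{2k+\theta\rho}$. Initially $\Phi_0=4$. At delivery, the destination alone has weight at least $e^{\theta d/\sqrt2-2\theta^2A}$. If $A$ is below a small constant, \eqref{eq:cost} gives
\[
2N+\theta R\ge\theta d\Big(\frac1{\sqrt2}-\frac14\Big)-\log\frac4\eps\ge\frac25\theta d .
\]
Thus one of the events $N\ge\theta d/10$ and $R\ge d/5$ has probability at least $\eps$. By \eqref{eq:res},
\begin{equation}\label{eq:ub1}
\Lambda\le C(nA+\sqrt n).
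\end{equation}
For larger $A$, this follows from $\Lambda\le n$.

\emph{Finding the destination.} Put $\rho=\max(\ell,n^{-1/4})$ and $T=\max(D,2K_1/\ell)$, so that $s=1$. Let $\psi(x)=g(\max(|x-z|,\rho))$, with distances taken in the square. A fixed holder at $x$ has weight $\psi(x)$. The weight of a mobile holder is $\ell/\rho^2$ times the conditional expectation of the time it will still spend within distance $\rho$ of $z$ before the bit has age $2T$. This is a supermartingale.

Up to age $T$, the weight of a mobile holder at $x$ is of order $\psi(x)$. For a uniform heading, this follows from Lemma~\ref{lem:green}(ii) and (iii), applied around the four preimages of $z$. Consider now a prescribed heading. The first flight adds at most $C\rho\cdot\ell/\rho^2\le C$ to the weight. If its length is $y$, it changes $\psi$ by at most $\log_2(1+y/\rho)$, which has bounded mean. This gives the upper bound. With probability at least $1/2$ we have $y\le\ell$, and then $\psi$ changes by at most a factor $2$. This gives the lower bound.

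Consequently, a transmission of range at most $\rho$ to $k$ receivers multiplies $\Phi$ by at most $e^{Ck}$. Stop the process just before the first longer transmission. On our event, $\Phi_0\le C(1+A)$, while the destination has weight $\psi(z)\ge L/2$. By \eqref{eq:cost} and $N\ge1$, with probability at least $2\eps$ either $N'\ge1$ or $N\ge c\log(2+L/(1+A))$. By \eqref{eq:res},
\begin{equation}\label{eq:ub2}
\Lambda\le C\sqrt n+\frac{Cn}{\log(2+L/(1+A))}.
\end{equation}
Finally $\Psi\le2/A+\log(2+L/(1+A))$, so \eqref{eq:ub1} and \eqref{eq:ub2} imply (b).
\end{proof}

\subsection{Model of the Depot Scheme}

Assume that the placement is regular. In each cell that contains fixed nodes, choose one as the {\em depot}. A depot hands a copy of a bit to a passing node and keeps the original. If the copy does not reach a depot closer to the destination, it tries again.

Fix $T\ge K_1\ell$ such that $s\ge r_0$. Let $\rho_*\le s$ be the smallest power of two that is at least $\max(\ell,r_0)$. Put $b=\lceil1+\ell T\rceil$ and
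\[
\rho_j=\max\big(\rho_*,\,s2^{-(2^j-1)b}\big),\qquad j\ge0 .
\]
Let $J$ be the first index with $\rho_J=\rho_*$. For $1\le j\le J$, we have $g(\rho_j)\le2^jb\le4g(\rho_{j-1})$. Moreover,
\begin{equation}\label{eq:J}
J\le1+\log_2(1+2L/b).
\end{equation}
Put $H_1=4/s$, $H=H_1+J+1$ and $\sigma=c_0/(2H)$.

\paragraph{Itineraries.} A bit that leaves source $i$ at position $x$ passes through {\em levels} $0,\dots,H$. At level $j<H$, it is held by a depot in a dyadic square $Q_j$. For $j\le H_1$, this is the square of side $s$ containing $(1-j/H_1)x+(j/H_1)z_i$, with coordinates taken in $[0,2)^2$. For $1\le j\le J$, the square $Q_{H_1+j}$ has side $\rho_j$ and contains $z_i$. Level $H$ is the destination.

If consecutive squares have sides $\rho$ and $\rho'$, then $\rho\le s$, their points are within $4\rho$ of each other, and
\begin{equation}\label{eq:ratio}
g(\rho')+\ell/\rho'\le5g(\rho).
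\end{equation}

\paragraph{Upload.} Time is divided into {\em epochs}, and the data produced in one epoch is sent in the next. Source $i$ produces an amount $\eta T/k_i^2$ per epoch, where $\eta$ is a small constant. It arranges this data into a continuum of {\em lanes} of $H$ bits each. The lanes have total measure $\eta T/(Hk_i^2)$.

During the first $T$ time units of the epoch, the source sends its lanes at a constant pace to the depot of its current cell. A lane is lost if this cell has no depot, or holds more than $16\beta/\delta$ other mobile nodes. Each of these events has probability at most $\delta/4$. For $\eta$ small, (I2) allows these transmissions, and each depot receives lanes of measure at most $\sigma T$.

\begin{lemma}\label{lem:load}
For $\eta$ small and $K_0$ large, the following holds with probability $1-O(n^{-2})$. For each level $j<H$ and each square $Q$ of that level, of side $\rho$, the lanes with $Q_j=Q$ have measure at most $\sigma T\rho^2/(4r^2)$. The lanes bound for any one cell have measure at most $\sigma T/4$.
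\end{lemma}
\begin{proof}
The weights $k_i^{-2}$ sum to less than $2$ in each cell. This settles destination cells and the levels $j\ge H_1$.

Let $j<H_1$ and $\theta=j/H_1$. Let $Y_i\in[0,1]$ be the fraction of the upload period during which the position of source $i$ gives $Q_j=Q$. The $Y_i$ are independent. If $\theta\le1/2$, then $\E Y_i\le s^2$. If $\theta>1/2$, then for each $x$ the destinations that give $Q_j=Q$ lie in a square of side $2s$. In both cases $\E\sum_ik_i^{-2}Y_i\le Cs^2/r^2$. As $s^2/r^2\ge cK_0^2\log n$, Chernoff's bound shows that the sum is at most $2Cs^2/r^2$ with probability $1-n^{-10}$. Take a union bound over $j$ and $Q$, and choose $\eta$ small.
\end{proof}

If these bounds fail, we count the whole epoch as lost. From now on we assume that they hold.

\paragraph{Steps.} The rest of the epoch is a sequence of {\em steps}. A step consists of two {\em frames} of length $3T$. At level $0$, only the first remaining bit of each lane is considered. A bit is {\em ready} if, at the start of the step, its lane has no bit at the next level, or the next level is $H$. Only ready bits move. Each lane thus has at most one bit at each level below $H$.

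Each of the levels $1,\dots,H$ has two subchannels of rate $\sigma$ per cell, one for picking bits up and one for dropping them. The {\em stock} of a depot at a level is the measure of the bits it holds at that level. The depot is {\em open} for that level during a step if its stock is at most $\sigma T$ at the start of the step.

Only open depots receive bits, and they do so for time at most $2T$ per step. Stocks therefore never exceed $3\sigma T$. By Lemma~\ref{lem:load}, at most a quarter of the cells of a square of a given level have a depot that is not open. By regularity, at least half of its cells have an open depot.

\subsection{Probability of a Level Change}

The first $T$ time units of each frame serve only to let the mobile nodes mix.

\begin{lemma}\label{lem:fresh}
Let $\nu>0$ be a small constant, and let $K_0$ be large. At time $T$ of each frame, one can select a set of {\em carriers} with the following property. Given the history at the start of the frame, their positions and headings form a uniform Poisson process with mean $\nu$ per cell. With probability $1-O(n^{-5})$ all carriers are mobile nodes; otherwise fictitious ones are added.
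\end{lemma}
\begin{proof}
Consider a node that starts the frame in a dyadic square $Q$ of side $s$, with any heading. With constant probability, its first turn is at a time $u_1\le\ell$ and its last turn before $T$ is at a time $u_2\ge T-\ell$. Its final heading is then uniform and independent of its position at $u_2$. The first and last flights have length at most $\ell\le s$. By Lemma~\ref{lem:green}(i) on $[u_1,u_2]$, the law of its state at time $T$ dominates $\gamma$ times the uniform law on $Q\times S^1$, for an absolute constant $\gamma>0$.

Mark the node with probability equal to the density of this minorant with respect to that law, evaluated at its state at time $T$. Nodes are then marked independently with probability $\gamma$. The states of the marked nodes from $Q$ are independent and uniform on $Q\times S^1$.

For each $Q$, draw an independent Poisson number of mean $\nu s^2/r^2$, and select that many marked nodes from $Q$. If there are too few, add independent uniform fictitious nodes. The result is exactly the required Poisson process.

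By stationarity, the number of marked nodes from $Q$ is binomial with mean $\gamma ns^2/4$. For $\nu\le\gamma/8$, the Poisson mean is at most an eighth of this. Since $ns^2\ge K_0^2\log n$, Chernoff's bound and a union bound over $Q$ finish the proof.
\end{proof}

We analyze the system with fictitious nodes, and count an epoch as lost if it uses one. Below, time is measured from the selection of the carriers, which then form a stationary Poisson field during $[0,2T]$. Other mobile nodes stay silent. At the end of a step, the bits that reached their next level are moved there, and all other copies are discarded.

\begin{lemma}\label{lem:step}
There is a constant $p>0$ such that, given the history at the start of a step, each ready bit reaches its next level during that step with probability at least $p$.
\end{lemma}
\begin{proof}
We first treat the levels below $H$, which use only the first frame. Throughout, $\eps$ is a small constant.

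\emph{Moving to the next square.} Each depot groups its ready bits by their next square. From each group it offers a fraction $\eps/3$, at a constant rate during $[0,T]$. To choose them, it arranges the group on a circle and takes an arc with a uniform starting point. Each bit is then offered with probability $\eps/3$, and the total rate is at most $\eps\sigma$.

An offered bit is copied to the carrier in the depot's cell if there is exactly one. A carrier that is alone in a cell with an open depot drops there, at rate $\sigma$, the bits bound for the square containing that cell. It drops the most recently received bits first.

Consider a bit offered at time $u$ and bound for a square $Q'$ of side $\rho'$. By the Mecke formula, its probability of success is $\nu$ times that of an extra carrier added at time $u$, with uniform heading and uniform position in the cell, independently of the field. For this carrier and the period $[u,u+T]$, define:
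\begin{compactitem}[-]
\item $O$, the time it spends in cells of $Q'$ that have an open depot;
\item $O'$, the part of this time during which another carrier is in its cell;
\item $P$, the amount of data bound for $Q'$ that it picks up.
\end{compactitem}
The bit succeeds if no other carrier is in the cell at time $u$ and $\sigma(O-O')>P$.

Write $\chi=\chi(\rho')$. The open cells cover half of $Q'$, and $g(4\rho)\ge g(\rho)/3$. So Lemma~\ref{lem:green}(ii) and \eqref{eq:ratio} give $\E O\ge c\chi$. Lemma~\ref{lem:green}(iii) and the Markov property give $\E O\le C\chi$ and $\E O^2\le C\chi^2$. By the Paley--Zygmund inequality,
\[
\PP(O\ge c_1\chi)\ge c_1
\]
for an absolute constant $c_1>0$.

Independence from the field gives $\E O'\le\nu\,\E O\le C\nu\chi$. Let $\phi(x)$ be the rate at which bits bound for $Q'$ are offered in the cell of $x$. Then $\phi\le\eps\sigma$, and $\int\phi\le\eps\sigma\rho'^2$ by Lemma~\ref{lem:load}. Lemma~\ref{lem:green}(iii) gives $\E P\le C\eps\sigma\chi$.

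By Markov's inequality, the extra carrier succeeds with probability at least $c_1-C\nu-C\eps$. This is at least $c_1/2$ for $\nu$ and $\eps$ small. The bit therefore advances with probability at least $\eps\nu c_1/6$.

It remains to treat the last level. The bit is now in the square $Q$ of side $\rho_*$ that contains its destination. There are three cases.

\emph{Case 1: $\ell<r_0$ and $s\ge1/\log n$.} Here $\rho_*/r=O(\sqrt{\log n})$ and $g(\rho_*)\ge c\log n$. So \eqref{eq:ratio} holds with $\rho=\rho_*$ and $\rho'=r$. The argument above applies with $Q'$ the destination's cell. This cell is always treated as open, and carriers drop the bits directly at their destinations.

\emph{Case 2: $\ell<r_0$ and $s<1/\log n$.} Here $H\ge\log n$. By Lemma~\ref{lem:load}, the ready bits in $Q$ have measure at most $C\sigma T\log n\le CT$. No other level uses the second frame. By (I2) with side $\rho_*$, a randomly chosen constant fraction of these bits can be sent directly to their destinations during that frame.

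\emph{Case 3: $\ell\ge r_0$.} Here $\rho_*<2\ell$, and we use aimed relays. Put $m=\rho_*/r$. Each bit goes to an intermediate depot of $Q$ in the first frame, and from there to its destination in the second. The intermediate depot is uniform among those outside the bit's current cell and destination cell. There are at least $m^2/2$ choices, and the fluid is split evenly among them. By the bound on stocks and Lemma~\ref{lem:load}, in each frame the data to be moved from a cell $a$ to a cell $a'\ne a$ has measure at most $C\sigma T/m^2$.

Divide $[0,2T]$ into at least $T/(3\rho_*)$ windows of length $3\rho_*$. For each pair $(a,a')$ and each window, form a parcel of size at most $\eps\sigma r/m$. The parcels of a pair can hold $\eps\sigma T/(3m^2)$ in total. We fill them at random so that each bit is included with probability at least $c\eps$.

A carrier {\em fits} $(a,a')$ in a window if two conditions hold at the start of the window. Its heading is within angle $1/(20m)$ of the direction from the center of $a$ to the center of $a'$. Its straight trajectory makes its closest approach to the center of $a$ at distance at most $r/20$, after a time in $[r,\rho_*]$. The number of fitting carriers is Poisson, with mean of order $\nu r^{-2}\cdot r\rho_*\cdot m^{-1}=\nu$.

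If a fitting carrier does not turn, it passes within $r/8$ of both centers. It therefore spends time at least $r/2$ in $a$ and then in $a'$, within the window. As long as it has not turned and is alone in the cell, it picks up and drops the parcels of all pairs that it fits. Its segment meets at most $Cm$ cells, so in any one cell it handles at most $Cm$ parcels. For $\eps$ small their total size is at most $\sigma r/2$, and there is enough time.

With probability at least $c\nu$, exactly one carrier fits $(a,a')$. It does not turn with probability $e^{-3\rho_*/\ell}\ge e^{-6}$. The number of other carriers that enter $a$ or $a'$ while it crosses them is Poisson with mean $O(\nu)$. So each parcel arrives with probability at least $c\nu$. The carriers of the second frame are independent of the first frame, so the bit completes both legs with probability bounded below.
\end{proof}

\subsection{Delivery Delay and Capacity}

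\begin{proof}[Proof of Theorem~\ref{th:lower}]
Fix an uploaded lane. Let $\Gamma(k,j)$ be the number of steps until its $k$th bit reaches level $j$. Put $\Gamma(0,j)=\Gamma(k,0)=0$ and $\Gamma(k,H+1)=\Gamma(k,H)$.

After $\max(\Gamma(k,j-1),\Gamma(k-1,j+1))$ steps, bit $k$ stays ready until it reaches level $j$. By Lemma~\ref{lem:step}, the further wait is conditionally dominated by a geometric variable $W$ of parameter $p$. Choose $\alpha>0$ with $\E e^{\alpha W}\le2$. Then
\[
\E e^{\alpha\Gamma(k,j)}\le2\Big(\E e^{\alpha\Gamma(k,j-1)}+\E e^{\alpha\Gamma(k-1,j+1)}\Big).
\]
Induction on $2k+j$ gives $\E e^{\alpha\Gamma(k,j)}\le4^{2k+j}$. Hence $CH$ steps deliver the whole lane with probability at least $1-\delta/4$. We let an epoch consist of the upload period and that many steps.

Since $H\le C\sqrt n$, Lemmas~\ref{lem:load} and~\ref{lem:fresh} show that an epoch is lost with probability $o(1)$. Adding the upload losses, a bit fails with probability at most $3\delta/4+o(1)\le\delta$. Otherwise it arrives within two epochs. The scheme thus has
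\begin{equation}\label{eq:final}
\text{rate at least }\frac{c}{Hk_i^2}\text{ at source }i,\qquad\text{delay at most }CHT.
\end{equation}

It remains to choose $T$. Take $T=\zeta D/\Psi$, with $\zeta$ a small constant, so that $\ell T=\zeta A/\Psi$. Using $1/A\le\Psi$ and \eqref{eq:J}, we get
\[
\frac1s\le2+2\sqrt{\frac{\Psi}{\zeta A}}\le\frac{C\Psi}{\sqrt\zeta},\qquad
J\le1+\log_2\Big(1+\frac{2L\Psi}{\zeta A}\Big)\le\frac{C\Psi}{\sqrt\zeta}.
\]
So $H\le C\Psi/\sqrt\zeta$. The delay in \eqref{eq:final} is at most $C\sqrt\zeta D$, which is at most $D$ for $\zeta$ small. The total rate is at least $cn/\Psi$.

Finally we check the two conditions on $T$. From $\log(2+y)\le1+\sqrt y$, we have
\[
A\Psi\le1+A+\sqrt{AL}.
\]
Since $\ell\le1$, $\ell L\le1$ and $D\ge1$, the right side is at most $3D$. Hence $T/\ell=\zeta D^2/(A\Psi)\ge\zeta K/3$, which exceeds $K_1$ for $K$ large. Next, put $A_0=K\sqrt{\log n/n}$. For $A\ge A_0$ and $n$ large,
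\[
\Psi/A\le A^{-2}+A^{-1}+\sqrt L\,A^{-3/2}\le3A_0^{-2}.
\]
Hence $\ell T\ge\zeta A_0^2/3$, and $s\ge r_0$ for $K$ large.
\end{proof}

\section{Conclusions}\label{sec:concl}

In the random walk model of~\cite{jmms}, bounded delay costs no capacity in the order sense: three local hops give capacity $\Theta(n)$ at delay $O(1/v)$. When the mean free distance is small, the best capacity of a routing scheme is $\Theta(n/\Psi)$. The term $1/A$ in $\Psi$ counts the copies needed to cross the network, and the logarithm counts those needed to find the destination.

Some questions remain open. For $A$ below $K\sqrt{\log n/n}$, we prove only the upper bound $O(nA+\sqrt n)$. This is within a factor $\sqrt{\log n}$ of the order $\sqrt n$ reached by static networks~\cite{fdtt}, but we do not determine the exact order there. The depot scheme relies on fixed relays and on a scheduler that knows which copies have arrived. We do not know whether a local scheme with mobile relays alone attains $n/\Psi$ for small $\ell$. Theorem~\ref{th:upper} does not cover coding at the relays, and we have not treated mobile destinations. Lastly, our results are asymptotic and use the fluid model, in which a packet is short enough to be sent during one encounter.

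\begin{thebibliography}{99}\small

\bibitem{av} D.~Aldous and U.~Vazirani, ``Go with the winners'' algorithms, in {\em Proc.\ IEEE FOCS}, 1994.

\bibitem{bl} N.~Bansal and Z.~Liu, Capacity, delay and mobility in wireless ad-hoc networks, in {\em Proc.\ IEEE INFOCOM}, 2003.

\bibitem{eg} A.~El Gamal, J.~Mammen, B.~Prabhakar and D.~Shah, Optimal throughput-delay scaling in wireless networks, Part I: The fluid model, {\em IEEE Trans.\ Inform.\ Theory} 52, 2006.

\bibitem{fdtt} M.~Franceschetti, O.~Dousse, D.~Tse and P.~Thiran, Closing the gap in the capacity of wireless networks via percolation theory, {\em IEEE Trans.\ Inform.\ Theory} 53, 2007.

\bibitem{gw} P.~Glynn and W.~Whitt, Departures from many queues in series, {\em Ann.\ Appl.\ Probab.} 1, 1991.

\bibitem{gt} M.~Grossglauser and D.~Tse, Mobility increases the capacity of ad hoc wireless networks, {\em IEEE/ACM Trans.\ Networking} 10, 2002.

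\bibitem{gk} P.~Gupta and P.~R.~Kumar, The capacity of wireless networks, {\em IEEE Trans.\ Inform.\ Theory} 46, 2000.

\bibitem{jmms} P.~Jacquet, S.~Malik, B.~Mans and A.~Silva, On the throughput-delay trade-off in georouting networks, arXiv:1108.0072, 2011.

\bibitem{kys} Z.~Kong, E.~Yeh and E.~Soljanin, Coding improves the throughput-delay trade-off in mobile wireless networks, arXiv:0908.4211, 2009.

\bibitem{lee} K.~Lee, Y.~Kim, S.~Chong, I.~Rhee, Y.~Yi and N.~Shroff, On the critical delays of mobile networks under L\'evy walks and L\'evy flights, arXiv:1111.4724, 2011.

\bibitem{lin} X.~Lin, G.~Sharma, R.~Mazumdar and N.~Shroff, Degenerate delay-capacity tradeoffs in ad-hoc networks with Brownian mobility, {\em IEEE Trans.\ Inform.\ Theory} 52, 2006.

\bibitem{psss} Y.~Peres, A.~Sinclair, P.~Sousi and A.~Stauffer, Mobile geometric graphs: detection, coverage and percolation, {\em Probab.\ Theory Related Fields} 156, 2013.

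\bibitem{sms} G.~Sharma, R.~Mazumdar and N.~Shroff, Delay and capacity trade-offs in mobile ad hoc networks: a global perspective, {\em IEEE/ACM Trans.\ Networking} 15, 2007.

\bibitem{st} W.~Stadje, The exact probability distribution of a two-dimensional random walk, {\em J.\ Stat.\ Phys.} 46, 1987.

\bibitem{vb} L.~Valiant and G.~Brebner, Universal schemes for parallel communication, in {\em Proc.\ ACM STOC}, 1981.

\bibitem{ys} L.~Ying and R.~Srikant, Optimal delay-throughput trade-offs in mobile ad-hoc networks: hybrid random walk and one-dimensional mobility models, arXiv:0705.0326, 2007.

\bibitem{yys} L.~Ying, S.~Yang and R.~Srikant, Coding improves the optimal delay-throughput trade-offs in mobile ad-hoc networks: two-dimensional i.i.d.\ mobility models, arXiv:cs/0611144, 2006.

\end{thebibliography}

\end{document}
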